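\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}

\newcommand\buchi{B\"uchi}
\newcommand\pri{\mathsf{pri}}
\newcommand\aP{\mathcal P}
\newcommand\aB{\mathcal B}
\newcommand\aC{\mathcal C}
\newcommand\full{\mathcal P_n^\Pi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A Short Proof of Tight Bounds for Complementing Parity Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schewe and Varghese showed that transition-based parity automata with $n$ states can be
complemented to \buchi\ automata whose size is worst-case optimal up to a factor of $4n+1$,
for any number of priorities. We give a short and self-contained proof, which yields the
factor $2n+2$. It replaces their nested trees by a line of ranks that is governed by a
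single rule.
\end{abstract}

\section{Introduction}
How many states does it take to complement an automaton on infinite words? The question
matters in verification, where language inclusion is checked through complementation. It is
also a long-standing problem in its own right, because the subset construction, which settles
it for finite words, cannot tell whether a single run meets an infinitary condition.

For \buchi\ automata with $n$ states, the answer was reached in stages. \buchi's doubly
exponential construction of 1962~\cite{Buc62} was improved to $2^{O(n^2)}$ states by Sistla,
Vardi, and Wolper~\cite{SVW87}. In 1988, Safra's determinisation~\cite{Saf88} and Michel's
lower bound~\cite{Mic88} placed the cost in $n^{\Theta(n)}$.

The finer bounds come from rankings, which go back to Klarlund~\cite{Kla91} and to Kupferman
and Vardi~\cite{KV01}. Friedgut, Kupferman, and Vardi~\cite{FKV06} observed that tight
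rankings suffice. Yan~\cite{Yan08} derived a lower bound of roughly $(0.76n)^n$ from them,
and Schewe~\cite{Sch09} met this bound up to a quadratic factor.

For parity automata with priorities on states, Cai and Zhang~\cite{CZ11} obtained an
$n^{O(n)}$ construction. With priorities on transitions, the number of priorities is no longer
limited by $n$. Schewe and Varghese~\cite{SV14} (see also~\cite{Var14}) gave upper and lower
bounds for this model that differ by a factor of at most $4n+1$. Theirs is the only proof of
such a result that we know of. It uses \emph{flattened nested history trees} (FNHTs), which
derive from parity determinisation~\cite{SV14det} and have two kinds of nodes and four
labelling functions. Both the correctness proof and the lower bound descend through these
trees, distinguishing several cases on each level.

\medskip
\noindent\textbf{Contribution.}\hspace{1ex}We reprove this theorem, with the factor $2n+2$,
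without trees and without induction on the priorities. We arrange ranks on a line and give
each rank an even level. One rule then says which transitions are allowed: \emph{a priority
that exceeds all levels between the old and the new rank must be odd, and any other priority
must not increase the rank.}

Each part of the proof is a short argument about this rule. For soundness, we look at the
highest level that a run keeps passing. For completeness, we take a longest line that fits
the input word. The lower bound adds a forbidden transition to a rejected word and has two
cases, one for each way of breaking the rule. A single injection compares the two bounds. The
only outside result we use is K\"onig's lemma.

We prove both language inclusions. (The two correctness lemmas in the arXiv version
of~\cite{SV14} are contrapositives of each other, and state soundness.) Our automaton keeps
guessing ranks in its second phase, where that of~\cite{SV14} is deterministic. This has no
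bearing on the theorem, which concerns the size of nondeterministic complements.

\section{Preliminaries}
A \emph{parity automaton} $\aP=(Q,\Sigma,I,T,\pri)$ has a finite set $Q$ of $n\geq1$ states,
a finite alphabet $\Sigma$, initial states $I\subseteq Q$, transitions
$T\subseteq Q\times\Sigma\times Q$, and a priority function $\pri:T\to\Pi$. We call $(p,c,q)$
a \emph{$\sigma$-edge} if $(p,\sigma,q)$ is a transition with priority $c$, and write
$\delta(R,\sigma)$ for the set of targets of the $\sigma$-edges that start in $R\subseteq Q$.
A \emph{run} on a word $\alpha=\alpha_0\alpha_1\cdots$ is a sequence of $\alpha_k$-edges
$(q_k,c_k,q_{k+1})$ with $q_0\in I$. It is \emph{accepting} if $\limsup_k c_k$ is even. A word
is accepted if it has an accepting run, and rejected otherwise. A \emph{\buchi\ automaton} has
a set of accepting transitions instead of priorities, and an accepting run must take
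infinitely many of them.

As in~\cite{SV14}, $\Pi$ is an interval of integers with $\min\Pi\in\{0,1\}$ and
$\pi=\max\Pi\geq2$. We fix $Q$ and $\Pi$ throughout.

The \emph{full automaton} $\full$ has $I=Q$, and its letters are all sets
$\sigma\subseteq Q\times\Pi\times Q$. It has a transition $(p,\sigma,q)$ if $\sigma$ contains
some triple $(p,c,q)$, and the priority of this transition is the best such $c$ in the order
$\cdots\prec3\prec1\prec0\prec2\prec4\prec\cdots$. Improving priorities in this order
preserves acceptance of a run. We may therefore treat all elements of $\sigma$ as
$\sigma$-edges without changing the language of $\full$, and we do so.

\section{Complementing parity automata}
The argument draws on several sources. The two phases of the automaton, the words used for the
lower bound, and the idea of absorbing a breakpoint set by splitting a node are adapted
from~\cite{SV14}. Our ranks are a linear presentation of the lazy progress measures of
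Klarlund~\cite{Kla91} and of Daviaud, Jurdzi\'nski, and Lehtinen~\cite{DJL19}, made tight in
the sense of~\cite{FKV06}. The splitting step in the completeness proof is one round of the
decomposition from~\cite{KV01,DJL19}. Breakpoints are due to Miyano and Hayashi~\cite{MH84},
and applying them to one rank at a time is due to Schewe~\cite{Sch09}. The lower bound uses
Yan's full automata technique~\cite{Yan08}, in a way that is akin to the saturation argument
of Colcombet and Fijalkow~\cite{CF18}. What we add is the linear presentation with its rule,
and the short proofs that it permits.

Subsection~\ref{ssec:rank} introduces the rankings, Subsection~\ref{ssec:construction} the
automaton, and Subsection~\ref{ssec:correct} its correctness proof.
Subsection~\ref{ssec:lower} shows that every ranking costs a state, and that our automaton
spends at most $2n+2$ states per ranking.

\subsection{Profiles \& rankings}
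\label{ssec:rank}
A \emph{profile} is a sequence $h=(h(0),\ldots,h(m))$ of even non-negative integers in which
neighbours differ by exactly $2$, such that
\[
h(0)=2\lfloor\pi/2\rfloor,\qquad h(m)=2\lceil\pi/2\rceil,\qquad
h(i)\leq\pi\ \text{ for all } i<m.
\]
The shortest profile is $(\pi)$ for even $\pi$ and $(\pi-1,\pi+1)$ for odd $\pi$. We call
$0,\ldots,m$ the \emph{ranks} and $h(i)$ the \emph{level} of rank $i$. We write
$h[i,j]=h[j,i]$ for the highest level between $i$ and $j$, both included. A \emph{valley} is a
rank $0<i<m$ whose two neighbours have level $h(i)+2$.

A stretch of a profile with no valley in its interior first rises and then falls, where either
part may be empty. It is thus determined by the levels of its ends and its highest level. In
particular, only finitely many profiles have at most $n$ valleys.

A \emph{ranking} is a pair $t=(h,f)$ of a profile and a map $f:Q\to\{0,\ldots,m\}$ such that
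every valley is the rank of some state. Its \emph{support} is $\{q\mid f(q)<m\}$; the last
rank $m$ is meant for the unreachable states. We denote the number of rankings by $N$. It is
finite and depends only on $n$ and $\pi$.

A \emph{step} is a triple $(i,c,j)$ of a rank, a priority $c\in\Pi$, and a rank. It is
\emph{allowed} if
\[
c\leq h[i,j]\text{ and }i\geq j,\qquad\text{or}\qquad c>h[i,j]\text{ and $c$ is odd},
\]
and it \emph{stalls} if $i=j$ and $c\leq h(i)$. Note that every step with $i\geq j$ and odd
priority is allowed. As $h(m)\geq\pi$, every step that starts in $m$ is allowed, and no
allowed step enters $m$ from another rank.

For example, the profiles for $\pi=2$ are $(2,0,2,\ldots,0,2)$. Their valleys are the odd
ranks, and the rule is the familiar one for \buchi\ automata: ranks do not increase, and
priority $2$ does not occur within an odd rank. For general $\pi$, a walk around an FNHT that
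lists the sets of recurrent states, and the pure states of the leaves as valleys, turns
distinct full FNHTs into distinct rankings. So $N$ is at least the lower bound
from~\cite{SV14}. We make no use of this correspondence.

\begin{lemma}
\label{lem:stall}
Let $(i_0,c_0,i_1),(i_1,c_1,i_2),\ldots$ be allowed steps of a profile $h$. If
$e=\limsup_k c_k$ is even, then almost all of them stall.
\end{lemma}

\begin{proof}
Remove a prefix such that every remaining step occurs infinitely often. Then $e$ is the
largest remaining priority. Let $a$ and $a'$ be the smallest and the largest rank visited, and
choose $z$ with $a\leq z\leq a'$ and $h(z)=h[a,a']$. Some step with the even priority $e$ is
allowed, so $e\leq h(z)$. If $a<a'$, then some step $(i,c,j)$ on the way from $a$ to $a'$ has
$i<j$ and $i\leq z\leq j$. It is not allowed, because $c\leq e\leq h(z)=h[i,j]$. Hence
$a=a'=z$, and all remaining steps stall.
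\end{proof}

To check that no run stalls forever, we use cuts. A \emph{cut} of a ranking $(h,f)$ is a subset
$U$ of its support such that $p\in U$ and $f(q)<f(p)$ imply $q\in U$.

\subsection{Construction}
\label{ssec:construction}
The \buchi\ automaton $\aC$ has the states $Q_1\cup Q_2$, where $Q_1=2^Q$ and $Q_2$ consists of
the triples $(h,f,U)$ of a ranking $(h,f)$ and a cut $U$ of it. The initial state is $I$. On a
letter $\sigma$, there are three kinds of transitions.
\begin{itemize}
\item From $R\in Q_1$ to $\delta(R,\sigma)$.
\item From $R\in Q_1$ to $(h,f,\emptyset)\in Q_2$, if the support of $(h,f)$ is
$\delta(R,\sigma)$.
\item From $(h,f,U)\in Q_2$ to $(h,f',U')\in Q_2$, if the step $(f(p),c,f'(q))$ of every
$\sigma$-edge $(p,c,q)$ is allowed and $U'$ is as follows.
\begin{itemize}
\item If $U=\emptyset$, then $U'$ is the support of $(h,f')$.
\item If $U\neq\emptyset$, then $U'$ is the least cut of $(h,f')$ that contains the targets of
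all $\sigma$-edges that start in $U$ and whose step stalls.
\end{itemize}
\end{itemize}
The accepting transitions are those that start in a state $(h,f,\emptyset)$.

\subsection{Correctness}
\label{ssec:correct}

\begin{lemma}
If $\aC$ accepts $\alpha$, then $\aP$ rejects $\alpha$.
\end{lemma}

\begin{proof}
An accepting run of $\aC$ enters $Q_2$ at some time $K$ and continues with states
$(h,f_k,U_k)$ for $k\geq K$. Suppose that $\aP$ has an accepting run through
$q_0,q_1,\ldots$. Then $f_K(q_K)<m$. All later steps of this run are allowed, so $f_k(q_k)<m$
for all $k\geq K$. By Lemma~\ref{lem:stall}, its steps stall from some time on. Choose a later
time $k$ with $U_k=\emptyset$. Then $q_{k+1}\in U_{k+1}$ and, inductively, $q_{k'}\in U_{k'}$
for all $k'>k$. So $\aC$ takes no further accepting transition, a contradiction.
\end{proof}

\begin{lemma}
If $\aP$ rejects $\alpha$, then $\aC$ accepts $\alpha$.
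\end{lemma}

\begin{proof}
Let $G$ be the graph whose $k$-th layer consists of the pairs $(q,k)$ such that $\aP$ can
reach $q$ on $\alpha_0\cdots\alpha_{k-1}$. Every $\alpha_k$-edge $(p,c,q)$ that starts in this
layer gives an edge of priority $c$ from $(p,k)$ to $(q,k+1)$. As $\aP$ rejects $\alpha$, no
infinite path of $G$ has an even $\limsup$ of priorities.

A \emph{labelling} consists of a profile $h$ and a map $g$ from the vertices of $G$ to ranks of
level at most $\pi$, such that every edge makes an allowed step and every valley is used in
almost all layers. The shortest profile with $g=0$ is a labelling. Labellings have at most $n$
valleys, so we can fix one with a longest profile.

\smallskip
\noindent\textbf{No infinite path consists of stalling edges.}\hspace{1ex}Suppose there is
such a path, at a rank $i$ of level $\ell$. Call a vertex of rank $i$ \emph{live} if an
infinite stalling path starts in it. There is a live vertex $v$ such that no infinite stalling
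path from $v$ contains priority $\ell$. Otherwise, we could forever proceed from one live
vertex to another along stalling paths that contain $\ell$, and obtain a path with $\limsup$
$\ell$. In particular $\ell\geq2$, as stalling edges on level $0$ have priority $0$.

Replace $i$ by three consecutive ranks with levels $\ell,\ell-2,\ell$, and distribute the
vertices of rank $i$ among them. The first gets those that are not live, the second gets the
live ones that are reachable from $v$ by stalling edges (including $v$), and the third gets
the rest. The only new valley is the second rank. It contains an infinite path, so it is used
in almost all layers.

All edges are still allowed. If an edge had at most one end at $i$, then neither the order of
its two ranks nor the highest level between them has changed. If it had both ends at $i$ and a
priority above $\ell$, then this priority is odd and still exceeds that level. The remaining
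edges stalled at $i$. By the definition of the three parts, they do not increase the new rank,
so they are allowed if they have an end on level $\ell$. If such an edge has both ends in the
new valley, then its priority is not $\ell$, by the choice of $v$. The priority is then either
the odd number $\ell-1$ or at most $\ell-2$, and both are allowed. We have found a labelling
with a longer profile, a contradiction.

\smallskip
\noindent\textbf{The accepting run.}\hspace{1ex}No edge enters rank $m$ from another rank, so
every vertex of rank $m$ is the end of a stalling path from layer $0$. By K\"onig's lemma,
there are only finitely many such vertices. Choose $K\geq1$ such that all layers $k\geq K$ use
every valley and avoid $m$. For these $k$, put $f_k(q)=g(q,k)$ if $(q,k)$ is a vertex, and
$f_k(q)=m$ otherwise. Then $(h,f_k)$ is a ranking whose support is the set of states in layer
$k$. Every $\alpha_k$-edge makes an allowed step, as it is an edge of $G$ or starts in rank
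$m$. So $\aC$ has a run on $\alpha$ that is in a state $(h,f_k,U_k)$ at every time $k\geq K$.

Suppose that $U_k\neq\emptyset$ for almost all $k$. Then the largest rank in $U_k$ is
eventually non-increasing, and hence eventually equal to some $j$. From then on, every state
of rank $j$ in $U_{k+1}$ is the target of a stalling edge from a state of rank $j$ in $U_k$.
K\"onig's lemma provides an infinite stalling path in $G$, which we have excluded. The run is
therefore accepting.
\end{proof}

\begin{corollary}
\label{cor:correct}
$\aC$ accepts exactly the words that $\aP$ rejects.\qed
\end{corollary}

\subsection{Lower bound and tightness}
\label{ssec:lower}
Let $\aB$ be a \buchi\ automaton with $b$ states for the complement of the language of
$\full$. For a ranking $t=(h,f)$ with support $S$, we define three letters:
\begin{itemize}
\item $\gamma_t$ consists of all edges $(p,c,q)$ whose step $(f(p),c,f(q))$ is allowed,
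\item $\beta_t$ is $\gamma_t$ without the stalling edges that start in $S$, and
\item $\iota_t=\{(q,1,q)\mid q\in S\}$.
\end{itemize}
Let $\alpha^t=\iota_t\,(\gamma_t^{\,b}\,\beta_t)^\omega$.

\begin{lemma}
\label{lem:word}
$\full$ rejects $\alpha^t$, and it can reach every state of $S$ on every finite prefix of
$\alpha^t$.
\end{lemma}

\begin{proof}
After the first letter, a run is in $S$ and makes only allowed steps, so it stays in $S$. It
never stalls on $\beta_t$, and is thus not accepting by Lemma~\ref{lem:stall}.

For the second claim, let $r$ be a state of largest rank in $S$. There is no valley strictly
between $f(r)$ and $m$, and $h(m)$ is the highest level, so the profile rises from $f(r)$ to
$m$. The odd number $c=h(f(r))+1$ is therefore in $\Pi$, and
$(r,c,q)\in\beta_t\subseteq\gamma_t$ for all $q\in S$, including $q=r$.
\end{proof}

\begin{lemma}
\label{lem:determined}
A ranking $t$ is determined by its support $S$ and the set
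$\gamma_t\cap(S\times\Pi\times S)$.
\end{lemma}

\begin{proof}
Let $p,q\in S$. As $h[i,j]\geq2$ for $i\neq j$, we have $f(p)\geq f(q)$ if and only if
$(p,1,q)\in\gamma_t$. In this case, $h[f(p),f(q)]$ is the largest even $c$ with
$(p,c,q)\in\gamma_t$, or $0$ if there is none. We thus know how $f$ orders $S$, the levels of
the ranks in $f(S)$, and the highest level between any two of them. These ranks divide the
profile into stretches with no valley in their interior. For each stretch, we know the levels
of its ends and its highest level: the latter is $h(m)$ for the last stretch and otherwise
$h(0)$ for the first, and these two values depend only on $\pi$. This determines $h$ and $f$.
\end{proof}

Fix an accepting run of $\aB$ on each $\alpha^t$. It repeats a state within every factor
$\gamma_t^{\,b}$. Hence, some state $s_t$ occurs infinitely often in this run and lies on a
cycle labelled by a positive power of $\gamma_t$. Cutting the run at visits to $s_t$ provides
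\begin{itemize}
\item a non-empty prefix $x_t$ of $\alpha^t$ that leads $\aB$ to $s_t$, and
\item a word $w_t\in\{\beta_t,\gamma_t\}^*$ of length at least $2$ that leads from $s_t$ back
to $s_t$ through an accepting transition.
\end{itemize}

\begin{lemma}
\label{lem:distinct}
If $s_t=s_{t'}$, then $t=t'$.
\end{lemma}

\noindent\textit{Proof idea.} A common state lets $\aB$ accept a mixture of $\alpha^t$ and
$\alpha^{t'}$. But any edge that $t$ forbids can be closed to a cycle with an even maximal
priority by edges from $\beta_t$.

\begin{proof}
Let $t=(h,f)$ have support $S$, and let $t'$ have support $S'$. The automaton $\aB$ accepts
$x_{t'}w_t^{\,\omega}$. If there were a state $q\in S'\smallsetminus S$, then $\full$ would
accept this word as well, by reaching $q$ on $x_{t'}$ (Lemma~\ref{lem:word}) and then repeating
$(q,2,q)\in\beta_t$. Thus $S'\subseteq S$ and, by symmetry, $S=S'$.

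By Lemma~\ref{lem:determined} and symmetry, it remains to exclude an edge
$(p,c,q)\in\gamma_{t'}\smallsetminus\gamma_t$ with $p,q\in S$. Suppose there is one. For some
$d\geq1$, $\aB$ accepts
\[
x_t\,(\gamma_{t'}^{\,d}\,w_t)^\omega .
\]
We show that $\full$ accepts this word, too. It can reach $p$ on $x_t$. On $\gamma_{t'}^{\,d}$,
it can move from $p$ to $q$ with maximal priority $c$, by taking $(p,c,q)$ and then repeating
$(q,\min\Pi,q)$, which every ranking allows. It now suffices to return from $q$ to $p$ by
$|w_t|$ edges of $\beta_t$, such that the maximum of $c$ and their priorities is even. Let
$H=h[f(p),f(q)]$. There are two ways in which $t$ can forbid $(p,c,q)$.

\smallskip
\noindent\textbf{First case: $c>H$ and $c$ is even.}\hspace{1ex}Take $(q,H+1,p)$ and then
repeat $(p,H+1,p)$. Both edges are in $\beta_t$, and the maximum is $c$.

\smallskip
\noindent\textbf{Second case: $c\leq H$ and $f(p)<f(q)$.}\hspace{1ex}If $p$ or $q$ is on a
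level below $H$, let $r$ be such a state. Otherwise, both are on level $H$, so there is a
valley between their ranks, and we let $r$ be a state in this valley. Now
\begin{itemize}
\item move from $q$ to $r$ with priority $h[f(q),f(r)]$, unless $r=q$,
\item loop at $r$ as often as needed with the odd priority $h(f(r))+1<H$, and
\item move from $r$ to $p$ with priority $h[f(r),f(p)]$, unless $r=p$.
\end{itemize}
The loop is in $\beta_t$, and so are the moves, which strictly decrease the rank. Together,
the moves span all ranks from $f(q)$ to $f(p)$, so the maximum is the even number $H$.
\end{proof}

The states $s_t$ are thus pairwise distinct, which is the lower bound.

\begin{theorem}
\label{theo:lower}
Every \buchi\ automaton for the complement of the language of $\full$ has at least $N$
states.\qed
\end{theorem}

To compare $\aC$ with this bound, call a cut $U$ \emph{clean} if no rank holds both a state
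from $U$ and a state from $Q\smallsetminus U$.

\begin{lemma}
\label{lem:inject}
There is an injection from the states in $Q_2$ whose cut is not clean to those whose cut is
clean and non-empty.
\end{lemma}

\begin{proof}
Let $(h,f,U)\in Q_2$, where $U$ is not clean. Exactly one rank $i<m$ holds states from both $U$
and $Q\smallsetminus U$. Let $\ell=h(i)$. We replace $i$ by three consecutive ranks.
\begin{itemize}
\item If $\ell\geq2$, their levels are $\ell,\ell-2,\ell$, and the states of rank $i$ in $U$ go
to the second.
\item If $\ell=0$, their levels are $0,2,0$, and the states of rank $i$ in $U$ go to the first.
\end{itemize}
In both cases, the other states of rank $i$ go to the third. Every new valley holds a state, so
we obtain a ranking, and $U$ is a clean non-empty cut of it. The third new rank has level
$\ell$, and it is the smallest rank of a state in $Q\smallsetminus U$. We can therefore find it
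and recover $(h,f)$ by merging it with its two predecessors.
\end{proof}

\begin{theorem}
For every parity automaton $\aP$ with $n$ states and priorities $\Pi$, the \buchi\ automaton
$\aC$ recognises the complement language and has at most $(2n+2)N$ states, while $N$ states are
necessary for $\aP=\full$. The construction is thus tight up to a factor of $2n+2\leq4n+1$,
independently of $\Pi$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:correct} and Theorem~\ref{theo:lower}, we only have to count the states
of $\aC$. A clean non-empty cut has the form $\{q\mid f(q)\leq f(p)\}$ for some $p\in Q$, so a
ranking has at most $n$ of them. With Lemma~\ref{lem:inject} and the empty cuts, this gives
$|Q_2|\leq(2n+1)N$.

Finally, $|Q_1|\leq N$, because every $S\subseteq Q$ is the support of a ranking. For
$S=\emptyset$, use the shortest profile. Otherwise, use $(\pi,\pi-2,\pi)$ or $(\pi-1,\pi+1)$,
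according to the parity of $\pi$, and give the states of $S$ rank $m-1$. In both cases, the
states outside $S$ get rank $m$.
\end{proof}

\end{document}
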